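# The Price of Risk Aversion for Mean-Stdev and Heterogeneous Players in General Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The price of risk aversion (PRA) compares the total expected delay at a risk-averse Wardrop equilibrium with that at a risk-neutral one. For identical mean-variance players in a network with $n$ nodes and one source-sink pair, Nikolova and Stier-Moses bounded it by $1+\beta h$. Here $h=\lfloor n/2\rfloor$, and $\beta$ is the risk-aversion coefficient times the variability of delays. They asked what happens for the mean-standard deviation objective and for heterogeneous players. We answer both questions. For either objective and any mix of coefficients, the PRA is at most $(1+\beta)^{\lceil h/2\rceil}+(1+\beta)^{\lfloor h/2\rfloor}-1$. For every $\beta$, this bound is exact for all large even $h$. For identical mean-standard deviation players, we determine $\mathrm{PRA}/(1+\beta)$ up to an absolute additive constant, for all $n\ge4$ and all $\beta$. For fixed $\beta$ the PRA is $\Theta((1+\beta)^{n/4})$, which disproves the conjecture of Lianeas, Nikolova and Stier-Moses that the linear bound carries over to this objective.

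## 1. Introduction

Travelers who face uncertain delays often accept a slower route because it is more predictable. Their choices change congestion, and with it the choices of everyone else. The *price of risk aversion* of Nikolova and Stier-Moses (2015) measures the resulting loss in expected travel time. Their main theorem shows that the loss is at most linear in the size of the network, whatever the latency functions are. The theorem needs all players to minimize the same edge-additive cost. This paper determines what happens without that assumption.

**Risk Model.** A player minimizes the expected delay of a path plus a multiple of either its variance (*mean-var*) or its standard deviation (*mean-stdev*). The second objective describes a traveler who budgets a time buffer, and it is not additive over edges. The multiple may differ between players and is at most $\gamma$. On each edge, the variance or the standard deviation, respectively, is at most $\kappa$ times the mean. Throughout,
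$$\beta=\gamma\kappa>0,\qquad R=1+\beta,\qquad \rho=\beta/R,\qquad h=\lfloor n/2\rfloor=\lceil (n-1)/2\rceil .$$

### Our results

Our first result (Theorem 4.6) covers both objectives and arbitrary heterogeneous populations:
$$\mathrm{PRA}\le R^{\lceil h/2\rceil}+R^{\lfloor h/2\rfloor}-1 .$$
The linear bound $1+\beta h$ is the first-order part of this expression. Equality holds when $h\ge 4$ is even and $\beta R^{h/2-1}\ge1$. The matching instances consist of identical risk-averse players together with an arbitrarily small fraction of risk-neutral ones.

Our second result (Theorem 5.6) concerns identical mean-stdev players. Define $\varphi:[0,1]\to[0,1]$ by
$$(1-\rho)\big(\varphi(a)+1-a\big)+\rho\sqrt{\varphi(a)^2+(1-a)^2}=1 .$$
Let $\tau$ solve $\tau+\varphi^{h-2}(\tau)=1$, where the exponent denotes iteration, and put $T_h=1/\tau$. For all $n\ge4$ and $\beta>0$,
$$\max\{(R-\tfrac12)T_h,\ R(T_h-10)\}\ \le\ \mathrm{PRA}\ \le\ R(T_h+2)-1 .$$
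The two sides are always within a factor of 3, and their ratio tends to 1 as $T_h\to\infty$. For fixed $\beta$, the PRA is $\Theta(R^{n/4})$. For fixed $n$, it grows linearly in $\beta$, with a slope that is doubly exponential in $n$. The conjectured linear bound already fails on six nodes.

The upper bounds follow an alternating path and track two quantities for a route from the source: its mean, and its mean plus its risk. At each step one of the two does not increase, so gaining a factor $R$ takes two nodes. Running the argument from both terminals gives the exponent $n/4$. The lower bounds use one family of graphs, in which safe and risky routes alternate.

## 2. Related work

Nikolova and Stier-Moses (2015) proved the bound $1+\beta\eta\le1+\beta h$ for identical mean-var players, where $\eta$ counts the forward subpaths of an alternating path. For the mean-stdev model, studied earlier in Nikolova and Stier-Moses (2014), they treated series-parallel and Braess networks. The linear bound is tight in its setting. Lianeas, Nikolova and Stier-Moses (2016, 2019) showed this when $n$ is a power of two, and Kleer and Schäfer (2016) showed it for all $n$.

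Lianeas et al. also gave the mean-stdev bound $1+2\beta$ for graphs with no domino-with-ears minor. They conjectured (arXiv:1510.02067, Section 1) that $1+\beta\eta$, and hence $1+\beta h$, holds for mean-stdev on all graphs. Our lower bounds have $\eta=2$, so no bound in terms of $\beta$ and $\eta$ alone is possible.

The closest upper bound is due to Kleer and Schäfer (2017). Their result on approximate equilibria gives $(1+\beta)/(1-\beta q)$ when an alternating path has $q<1/\beta$ backward edges. In terms of $n$, this covers only $\beta=O(1/n)$. They also settle heterogeneous populations on series-parallel graphs. Exponential lower bounds were known for several source-sink pairs (Kleer and Schäfer, 2016). Bounds that depend on the class of latency functions appear in Meir and Parkes (2015), in Lianeas et al., and, for approximate equilibria, in Cheng and Jiang (2026).

We borrow two tools. Alternating paths come from Lin, Roughgarden, Tardos and Walkover (2011) and Nikolova and Stier-Moses (2015). Choosing a separate flow-carrying path for each backward edge follows Kleer and Schäfer (2017).

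## 3. The Model

One unit of flow travels from $s$ to $t$ in a directed graph. Edge $e$ has a nonnegative, continuous, nondecreasing expected latency $\ell_e(\cdot)$ and a continuous standard deviation $\sigma_e(\cdot)$. Delays on different edges are pairwise independent. The *social cost* of a flow $f$ is $C(f)=\sum_e f_e\ell_e(f_e)$.

Given a flow $x$, we define the *risk* $r_e$ of an edge and an operation $\oplus$ as follows.

- For mean-var, $r_e=\gamma\sigma_e(x_e)^2$ and $a\oplus b=a+b$.
- For mean-stdev, $r_e=\gamma\sigma_e(x_e)$ and $a\oplus b=\sqrt{a^2+b^2}$.

For a walk $p$, put $\ell(p)=\sum_{e\in p}\ell_e(x_e)$ and $r(p)=\bigoplus_{e\in p}r_e$, counting edges with multiplicity. A player of *type* $\theta\in[0,1]$ has coefficient $\theta\gamma$ and assigns to $p$ the cost $\ell(p)+\theta r(p)$.

**Definition 1.** A flow $x$ is a *risk-averse Wardrop equilibrium* (RAWE) if every player uses an $s$-$t$ path of minimum cost for her type. A *risk-neutral Wardrop equilibrium* (RNWE), denoted $z$, is an equilibrium of the same network when all players have type 0.

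Deleting a cycle increases neither $\ell$ nor $r$. Hence a player's path at a RAWE is also no more costly than any $s$-$t$ walk. The variability assumption states that $r_e\le\beta\ell_e(x_e)$ at the RAWE. It implies $r(p)\le\beta\ell(p)$ for every walk $p$.

**Definition 2.** The *price of risk aversion* is the supremum of $C(x)/C(z)$ over all instances with at most $n$ nodes and $C(z)>0$, and all RAWE that satisfy the variability assumption. We write $\mathrm{PRA}_{\rm het}$ when types are arbitrary, for either fixed objective. We write $\mathrm{PRA}_{\rm std}$ when all players are mean-stdev players of type 1.

Both operations have the following property. If $a\ge a'\ge0$, then
$$y\mapsto (a\oplus y)-(a'\oplus y)\ \text{ is nonincreasing on }[0,\infty),\text{ with values in }[0,a-a']. \tag{1}$$

## 4. PRA in General Graphs with Heterogeneous Players

We begin with the instances that suggest the form of the bound, and then prove the bound.

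### 4.1 A lower bound on the PRA for fan graphs

**Definition 3.** Let $h\ge2$. A *profile* consists of numbers $\lambda$ and $w_j,u_j$ for $0\le j\le h-2$ such that
$$w_0=R,\quad u_{h-2}=\lambda-R,\quad b_j:=w_j-u_j\ge0,\quad \sum_jb_j=1,\quad w_j\ge u_{j-1}\ \ (j\ge1).$$
*Risky means* for the profile are numbers $\mu_j\ge w_j/R$ and $\nu_j\ge(\lambda-u_j)/R$ with $\mu_0=\nu_{h-2}=1$.

The *fan* has $2h$ nodes: $s$, $t$, and the nodes of a directed *spine*
$$y'_{h-2}\to y_{h-2}\to y'_{h-3}\to\cdots\to y_1\to y'_0\to y_0 .$$
Its edges, and the values they will take at the RAWE, are listed below.

| Edge | Mean | Risk |
|---|---|---|
| spine $y'_j\to y_j$ | $b_j$ | 0 |
| spine $y_j\to y'_{j-1}$ | 0 | 0 |
| risky entry $s\to y_j$ | $\mu_j$ | $\beta\mu_j$ |
| safe entry $s\to y'_j$ | $u_j$ | 0 |
| safe exit $y_j\to t$ | $\lambda-w_j$ | 0 |
| risky exit $y'_j\to t$ | $\nu_j$ | $\beta\nu_j$ |
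| direct edge $s\to t$ | $\lambda$ | 0 |

The *safe routes* are $S_j=(s,y'_j,y_j,t)$ for $0\le j\le h-2$. The *risky routes* are $P_j=(s,y_j,y'_{j-1},t)$ for $1\le j\le h-2$. For $0<\varepsilon<1/2$, let $x$ send $1-\varepsilon$ along the direct edge and $\varepsilon/(2h-3)$ along each of these routes.

Let $B(v)\in[0,1]$ be the mean latency of the spine from $v$ to $y_0$, and set
$$W_j=w_j+B(y_j)=u_j+B(y'_j).$$
Since $W_j-W_{j-1}=w_j-u_{j-1}$, we have $R=W_0\le W_1\le\dots\le W_{h-2}=\lambda-\beta$.

**Lemma 4.1.** *For every profile and choice of risky means, there is an instance on the fan with the following properties.*

*(a) Under $x$ the edges take the tabulated values, and $C(x)\ge(1-\varepsilon)\lambda$.*

*(b) The RNWE has social cost 1.*

*(c) For a player of type 1, the direct edge and the safe routes cost $\lambda$, and every path with at most one risky edge costs at least $\lambda$.*

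*Proof.* Let $v\in\{y_j,y'_j\}$. By the table, the mean plus risk of the entry edge of $v$ is at least $W_j-B(v)$. That of its exit edge is at least $\lambda-W_j+B(v)$.

A path with at most one risky edge costs the sum of the means and risks of its edges. If it enters the spine at index $j$ and leaves at index $i\le j$, this sum is at least $\lambda+W_j-W_i\ge\lambda$. The safe routes cost $u_j+b_j+\lambda-w_j=\lambda$. This gives (c), once (a) is established.

Next, $W_j-B(v)\ge R(1-B(v))$ and $\lambda-W_j+B(v)\ge\beta+B(v)\ge RB(v)$. So the tabulated mean of the entry edge of $v$ is at least $1-B(v)$, and that of its exit edge is at least $B(v)$.

Let $z$ send $\varepsilon/(2h-\frac52)$ along each of the $2h-2$ paths $(s,v,t)$, and the rest along the direct edge. Give the spine edges, $s\to y_0$ and $y'_{h-2}\to t$ constant latencies equal to their tabulated means. Every other edge has $z_e<x_e$. On those edges we can therefore choose continuous nondecreasing latencies that take the tabulated mean at $x_e$ and the following values at $z_e$: $1-B(v)$ on entries, $B(v)$ on exits, and 1 on the direct edge.

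Under $z$ every $s$-$t$ path has latency 1, which proves (b). Finally, let the variance (for mean-var) or the standard deviation (for mean-stdev) be $\kappa\ell_e(\cdot)$ on risky edges and zero elsewhere. This proves (a). ∎

The only edges with $z_e\ge x_e$ are $s\to y_0$ and $y'_{h-2}\to t$. Together with the reversed spine, they form an alternating path with $\eta=2$.

**Proposition 4.2.** *Let $h=2g\ge4$ and $\beta R^{g-1}\ge1$. For either objective, $\mathrm{PRA}_{\rm het}\ge 2R^g-1$. This holds even with only types 0 and 1, and an arbitrarily small mass of type 0.*

*Proof.* Put $\lambda=2R^g-1$ and $\lambda_0=\lambda-\beta R^{g-1}$. The hypothesis gives
$$\lambda_0-R^{g-1}=R^g-1\ge R^{g-1}. \tag{2}$$
Take the profile with $w_j=R^{j+1}$ for $j\le g-1$, with $u_j=\lambda-R^{2g-1-j}$ for $j\ge g-1$, and with $b_j=0$ for $j\neq g-1$. Then $b_{g-1}=1$.

This profile is invariant under the *mirror map*, which reverses all edges and exchanges $s\leftrightarrow t$ and $y_j\leftrightarrow y'_{h-2-j}$. Call $y_0,y'_0,\dots,y'_{g-2},y_{g-1}$ the *lower half* of the spine. On the lower half set
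$$\mu_j=R^j,\qquad \nu_j=\lambda_0-R^{j+1},$$
and define the other risky means by mirror symmetry.

These values are admissible. We have $R\mu_j=w_j$. For $j\le g-2$, the condition $R\nu_j\ge\lambda-u_j$ reads $R\lambda_0-\lambda\ge\beta R^{j+1}$. It follows from $R\lambda_0-\lambda=\beta(R^g-1)$ and (2).

Give type 0 to the players on the risky routes, and type 1 to all others. We check that $x$ is a RAWE.

*Type 0.* Every risky route has mean $\lambda_0$. Label the lower half by $\omega(y_j)=R^j$ and $\omega(y'_j)=R^{j+1}$. Give the mirror image of $v$ the label $\lambda_0-\omega(v)$. By (2), labels do not increase along the spine.

Each spine node $v$ has an entry edge of mean at least $\omega(v)$ and an exit edge of mean at least $\lambda_0-\omega(v)$. On the lower half, the only case that is not an equality is $\lambda-R^{j+1}\ge\lambda_0-R^j$, which holds for $j\le g-1$. The upper half follows by symmetry. Hence every path has mean at least $\lambda_0$.

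*Type 1.* By Lemma 4.1(c), only paths with two risky edges need checking. Such a path leaves the spine in the lower half or enters it in the upper half. In both cases it has a risky edge of mean at least $\lambda_0-R^{g-1}\ge R^{g-1}$. Its cost is therefore at least $\lambda_0+\beta R^{g-1}=\lambda$.

Letting $\varepsilon\to0$ completes the proof. ∎

### 4.2 An upper bound on the PRA for general graphs

Fix a RAWE $x$ and a RNWE $z$. Let $L=C(z)$, which is the latency of every path used by $z$.

**Lemma 4.3.** *There are a function $\pi:V\to[0,L]$ with $\pi(s)=0$ and $\pi(t)=L$, and nodes $s=v_0,\dots,v_K=t$ with $K\le 2h$, such that each step $i\to i+1$ is of one of two kinds.*

- *Forward: there is an edge $e=(v_i,v_{i+1})$ with $\ell_e(x_e)\le\pi(v_{i+1})-\pi(v_i)$.*
- *Backward: there is an edge $e=(v_{i+1},v_i)$ with $x_e>0$ and $\ell_e(x_e)\ge\pi(v_i)-\pi(v_{i+1})$.*

*Proof.* Let $\pi(v)$ be the minimum of $L$ and the distance from $s$ to $v$ under the latencies $\ell_e(z_e)$. Every edge $e=(u,v)$ satisfies $\ell_e(z_e)\ge\pi(v)-\pi(u)$, with equality if $z_e>0$.

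Allow an edge to be traversed forward if $z_e\ge x_e$ and $z_e>0$, and backward if $x_e>z_e$. Since latencies are nondecreasing, these moves satisfy the stated inequalities.

Suppose that the set $S$ of nodes reachable from $s$ does not contain $t$. Edges entering $S$ have $x_e\le z_e$. Edges leaving $S$ have $x_e>z_e$ or $x_e=z_e=0$, and at least one of them carries flow. So the net flow out of $S$ is larger under $x$ than under $z$, which is impossible. A shortest sequence of moves from $s$ to $t$ has $K\le n-1\le2h$ steps. ∎

We now define walks $X_i$ from $s$ to $v_i$, starting with the empty walk $X_0$. At a forward step, let $X_{i+1}=X_ie$. At a backward step, choose a flow-carrying path of $x$ through $e$, and write it as $X_{i+1}\,e\,Z$. Set
$$m_i=\ell(X_i)+L-\pi(v_i),\qquad c_i=r(X_i),\qquad M_i=m_i+c_i .$$
Since $c_i\le\beta m_i$, we have $m_i\le M_i\le Rm_i$.

**Lemma 4.4.** *At a forward step, $m_{i+1}\le m_i$. At a backward step, let $d=r(Z)$, and let $\theta$ be the type of a player on the chosen path. Then*
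$$m_{i+1}+\theta(c_{i+1}\oplus d)\le m_i+\theta(c_i\oplus d). \tag{3}$$
*In particular, at a backward step, $c_{i+1}\ge c_i$ implies $m_{i+1}\le m_i$, and $c_{i+1}\le c_i$ implies $M_{i+1}\le M_i$. Moreover, $M_i\le R^{\lceil i/2\rceil}L$ for all $i$.*

*Proof.* The forward case is immediate from Lemma 4.3. At a backward step, the player does not prefer the walk $X_iZ$. Dropping the risk of $e$ from her own cost gives
$$\ell(X_{i+1})+\ell_e(x_e)+\theta(c_{i+1}\oplus d)\le\ell(X_i)+\theta(c_i\oplus d).$$
Substituting $\ell_e(x_e)\ge\pi(v_i)-\pi(v_{i+1})$ yields (3). The two implications follow from (3) and (1).

Thus every step has $m_{i+1}\le m_i$ or $M_{i+1}\le M_i$. Either alternative implies both $m_{i+1}\le M_i$ and $M_{i+1}\le Rm_i$. Hence $M_{i+2}\le Rm_{i+1}\le RM_i$. The last claim follows from $M_0=L$ and $M_1\le RL$. ∎

The same construction applies after reversing all edges, exchanging $s$ and $t$, and replacing $\pi$ by $L-\pi$. It gives walks $Y_i$ from $v_i$ to $t$ and numbers $M'_i=\ell(Y_i)+\pi(v_i)+r(Y_i)$. Every bound that we prove for $M_i$ holds equally for $M'_{K-i}$.

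**Lemma 4.5.** *For every $i$, each player's cost at $x$ is at most $M_i+M'_i-L$.*

*Proof.* Her cost is at most that of the walk $X_iY_i$. This is at most $\ell(X_i)+r(X_i)+\ell(Y_i)+r(Y_i)=M_i+M_i'-L$. ∎

**Theorem 4.6.** *For either objective and arbitrary types, each player's cost at a RAWE is at most $(R^{\lceil h/2\rceil}+R^{\lfloor h/2\rfloor}-1)\,C(z)$. Consequently,*
$$\mathrm{PRA}_{\rm het}\le R^{\lceil h/2\rceil}+R^{\lfloor h/2\rfloor}-1,$$
*with equality if $h\ge4$ is even and $\beta R^{h/2-1}\ge1$.*

*Proof.* Take $i=\min\{K,2\lceil h/2\rceil\}$, so that $K-i\le2\lfloor h/2\rfloor$. By Lemma 4.4, $M_i\le R^{\lceil h/2\rceil}L$ and $M'_i\le R^{\lfloor h/2\rfloor}L$. Lemma 4.5 then bounds each player's cost, and hence her expected latency. Equality follows from Proposition 4.2. ∎

## 5. Identical Players Who Measure Risk by the Standard Deviation

From now on $n\ge4$, all players have type 1, and $a\oplus b=\sqrt{a^2+b^2}$. A player whose route is already risky barely notices a little more risk. She can therefore play the part of the risk-neutral players in Proposition 4.2. The following function measures how well she does so:
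$$N(a,b)=(1-\rho)(a+b)+\rho\,(a\oplus b),\qquad a,b\ge0 .$$
It is the cost of a path formed by two edges of maximal variability whose separate costs are $a$ and $b$.

The function $N$ is symmetric, homogeneous, subadditive and strictly increasing in each argument, and $N(a,0)=a$. The map $\varphi$ of the introduction is given by $N(\varphi(a),1-a)=1$. Put
$$k=\lfloor h/2\rfloor-1,\qquad k'=\lceil h/2\rceil-1,\qquad\text{so that } k+k'=h-2 .$$

**Lemma 5.1.** *(a) The map $\varphi$ is a concave increasing bijection of $[0,1]$, and $\rho a(1-a)\le\varphi(a)-a\le\beta a$.*

*(b) The equation $\tau+\varphi^{h-2}(\tau)=1$ has a unique solution. It satisfies $\varphi^k(\tau)+\varphi^{k'}(\tau)=1$ and $1-1/\sqrt2\le\varphi^k(\tau)\le1/2$.*

*Proof.* (a) The set $\{N\le1\}$ is convex, and its outer boundary is the graph of $b\mapsto\varphi(1-b)$. This gives the first assertion. Next,
$$N(a,1-a)=1-\rho+\rho\sqrt{1-2a(1-a)}\le1-\rho a(1-a).$$
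Thus $\varphi(a)\ge a$, and subadditivity gives $\varphi(a)-a\ge1-N(a,1-a)\ge\rho a(1-a)$. Also $1=N(\varphi(a),1-a)\ge\varphi(a)/R+1-a$, which is the upper bound.

(b) Existence and uniqueness follow from (a). Symmetry of $N$ gives $\varphi(1-\varphi(a))=1-a$, and by iteration $\varphi^k(1-\varphi^k(a))=1-a$. Hence $\varphi^k(1-\varphi^k(\tau))=1-\tau=\varphi^k(\varphi^{k'}(\tau))$, and we may cancel $\varphi^k$.

Since $k\le k'\le k+1$, the number $a_0=\varphi^k(\tau)$ satisfies $a_0\le1-a_0\le\varphi(a_0)$. So $a_0\le1/2$ and $1\ge(1-a_0)N(1,1)\ge\sqrt2(1-a_0)$. ∎

We write $T=T_h=1/\tau$, and note that $T\ge2$.

### 5.1 A lower bound on the PRA

**Lemma 5.2.** *If a profile satisfies $N(w_j,\lambda-u_{j-1})=\lambda$ for $1\le j\le h-2$, then $\mathrm{PRA}_{\rm std}\ge\lambda$.*

*Proof.* Apply Lemma 4.1 with $\mu_j=w_j/R$ and $\nu_j=(\lambda-u_j)/R$. The route $P_j$ costs $N(w_j,\lambda-u_{j-1})=\lambda$.

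A path with two risky edges enters the spine at some $y_j$ and leaves at some $y'_{i-1}$ with $1\le i\le j$. Its spine latency is $b=B(y_j)-B(y_i)$, and $w_j+b=W_j-B(y_i)\ge w_i$. Its cost is
$$N(w_j,\lambda-u_{i-1})+b\ \ge\ N(w_j+b,\lambda-u_{i-1})\ \ge\ N(w_i,\lambda-u_{i-1})=\lambda .$$
Together with Lemma 4.1(c), this shows that $x$ is a RAWE. Let $\varepsilon\to0$. ∎

**Proposition 5.3.** $\mathrm{PRA}_{\rm std}\ge\max\{(R-\frac12)T,\ R(T-10)\}$.

*Proof.* For the first bound, let $\lambda=(R-\frac12)T$. Start from $u_j=w_j=\lambda\varphi^j(\tau)$, then raise $w_0$ by $\frac12$ and lower $u_{h-2}$ by $\frac12$. The result is a profile that satisfies Lemma 5.2.

If $T\le20$, the second bound follows from the first. So let $T>20$, and put $\zeta_1=1/(T-10)$. Then $\tau<\zeta_1<\min\{2\tau,1/10\}$. Define
$$F(\zeta)=\varphi^k(\zeta)+\varphi^{k'}(\zeta)-1-\zeta/R .$$
Lemma 5.1(b) gives $F(\tau)<0$. We claim that $F(\zeta_1)\ge0$.

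Suppose not, and put $a=\varphi^k(\zeta_1)$ and $a_0=\varphi^k(\tau)$. Then $a-a_0<\zeta_1/R$ and $0.29<a<(1+\zeta_1)/2<0.55$. So $\varphi(a)-a>\rho/5$ by Lemma 5.1(a). Concavity of $\varphi^k$ at the points $\tau<\zeta_1<\varphi(\zeta_1)$ gives
$$\frac{a-a_0}{\zeta_1-\tau}\ge\frac{\varphi(a)-a}{\varphi(\zeta_1)-\zeta_1}>\frac{\rho/5}{\beta\zeta_1}=\frac1{5R\zeta_1}.$$
Thus $\zeta_1-\tau<5\zeta_1^2$. This contradicts $\zeta_1-\tau=10\tau\zeta_1>5\zeta_1^2$, and the claim follows.

Hence $F$ has a root $\zeta\in(\tau,\zeta_1]$. Put $\lambda=R/\zeta\ge R(T-10)$, and define
$$w_j=\lambda\varphi^j(\zeta)\ \ (j\le k'),\qquad u_j=\lambda-\lambda\varphi^{h-2-j}(\zeta)\ \ (j\ge k'),\qquad b_j=0\ \ (j\ne k').$$
The equation $F(\zeta)=0$ says that $b_{k'}=1$, so this is a profile. The hypothesis of Lemma 5.2 holds for $j\le k'$ by the definition of $\varphi$, and for $j>k'$ by the symmetry of $N$. ∎

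**Example 5.4.** On six nodes, $N(1-\tau,1-\tau)=1$, and the first bound reads
$$\mathrm{PRA}_{\rm std}\ge\Big(\beta+\frac12\Big)\frac{2+\sqrt2\,\beta}{1+(\sqrt2-1)\beta}.$$
This exceeds $1+2\beta=1+\beta\eta$ for every $\beta>0$. For $\beta=10$ it exceeds $32.9$, whereas $1+\beta h=31$. So both forms of the conjecture are false.

*Remark.* These bounds do not depend on selecting a bad equilibrium. Freeze each $\sigma_e$ at its value under $x$, and make the latency of the direct edge strictly increasing. The RAWE are then the minimizers of the convex function $\sum_e\int_0^{f_e}\ell_e+\sum_p r(p)f_p$. All minimizers have the same edge latencies and the same flow on the direct edge. Each of them therefore costs at least $(1-\varepsilon)\lambda$.

### 5.2 An upper bound on the PRA

We keep the notation of Section 4.2 and scale latencies and risks so that $L=1$. Let $\lambda$ be the common cost of the paths used by $x$, and put $\Lambda=\lambda+1$. Then $C(x)\le\lambda$, and Lemma 4.5 gives $\Lambda\le M_i+M'_i$ for all $i$. The next lemma refines the estimate $M_{i+2}\le RM_i$.

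**Lemma 5.5.** *Suppose that $M_i\le H<\Lambda$ and $i+2\le K$. Put $U=\Lambda-H$. Then*
$$N(M_{i+2},U)\le\Lambda+\frac{\beta R}{2U}.$$

*Proof.* Put $D=\rho U$ and $\delta=(\beta\oplus D)-D$, so that $\delta\le\beta^2/(2D)=\beta R/(2U)$. Define
$$E_l=m_l+(c_l\oplus D)-D\ \le\ M_l .$$
We have $c_l\le\rho M_l$, and $(c\oplus D)-c$ is nonincreasing in $c$. Therefore
$$E_l+U=M_l+\big((c_l\oplus D)-c_l\big)+(1-\rho)U\ \ge\ N(M_l,U). \tag{4}$$

Consider a forward step $l\to l+1$, and let $a=\pi(v_{l+1})-\pi(v_l)\in[0,1]$. The new edge has risk at most $\beta a$. Using $m_{l+1}\le m_l$, then (1), and then convexity in $a$, we get
$$E_{l+1}\le E_l+(\beta a\oplus D)-D\le E_l+a\delta. \tag{5}$$

At a backward step, we claim that
$$M_{l+1}\le M_l\quad\text{or}\quad E_{l+1}\le\max\{E_l,H\}. \tag{6}$$
Let $d=r(Z)$ as in Lemma 4.4. There are three cases.

- If $c_{l+1}\le c_l$, then $M_{l+1}\le M_l$ by Lemma 4.4.
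- If $c_{l+1}>c_l$ and $d\le D$, then by (1), inequality (3) remains true with $D$ in place of $d$. So $E_{l+1}\le E_l$.
- If $d>D$, then $\ell(Z)\ge D/\beta$. The path $X_{l+1}eZ$ costs $\lambda$, and $m_{l+1}\le\ell(X_{l+1})+1$. Hence $m_{l+1}+D/\beta+(c_{l+1}\oplus D)\le\Lambda$. This gives $E_{l+1}\le\Lambda-D-D/\beta=\Lambda-U=H$.

Now consider the two steps from $i$ to $i+2$. Let $a_1,a_2$ be the increments of $\pi$ on these steps, each replaced by 0 if the step is backward. Then $a_1+a_2\le1$.

Since $E_i\le M_i\le H$ and $E_{i+1}\le M_{i+1}$, inequalities (5) and (6) give $E_{i+1}\le H+a_1\delta$. Applying them again gives $E_{i+2}\le H+\delta$ or $M_{i+2}\le M_{i+1}$. Use (4) with $l=i+2$ in the first case, and with $l=i+1$ in the second. In both cases $N(M_{i+2},U)\le H+\delta+U=\Lambda+\delta$. ∎

It remains to keep the error terms from accumulating. A single shift of all costs absorbs all of them, because $N(1,1)<2$.

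**Theorem 5.6.** *For all $n\ge4$ and $\beta>0$,*
$$\max\{(R-\tfrac12)T_h,\ R(T_h-10)\}\ \le\ \mathrm{PRA}_{\rm std}\ \le\ R(T_h+2)-1 .$$

*Proof.* The lower bound is Proposition 5.3. For the upper bound, put
$$\xi=2R^2/\Lambda,\qquad\Lambda'=\Lambda+2\xi,\qquad\alpha=(R+\xi)/\Lambda' .$$
We show that $\alpha\ge\tau$. Suppose instead that $\alpha<\tau$, and define $H_j=\Lambda'\varphi^j(\alpha)-\xi$. This sequence is nondecreasing, and $H_0=R$. We claim that
$$M_i\le H_j\qquad\text{whenever } 0\le j\le k' \text{ and } i\le\min\{K,2j+2\}. \tag{7}$$

For $j=0$ this follows from Lemma 4.4. Assume (7) for some $j<k'$. Then $j\le k$, so $\varphi^j(\alpha)<1/2$ by Lemma 5.1(b). Hence $U=\Lambda-H_j>\Lambda/2$.

For $i\in\{2j+3,2j+4\}$ with $i\le K$, Lemma 5.5 gives $N(M_i,U)\le\Lambda+\beta R/\Lambda$. Since $N(1,1)=2-(2-\sqrt2)\rho$ and $\rho\xi=2\beta R/\Lambda$, subadditivity gives
$$N(M_i+\xi,U+\xi)\le\Lambda+\frac{\beta R}\Lambda+2\xi-(2-\sqrt2)\frac{2\beta R}{\Lambda}\le\Lambda' .$$
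Because $U+\xi=\Lambda'(1-\varphi^j(\alpha))$, this implies $M_i+\xi\le\Lambda'\varphi^{j+1}(\alpha)$. That is, $M_i\le H_{j+1}$, and (7) follows by induction.

Take $i=\min\{K,2k'+2\}$, so that $K-i\le2k+2$. By (7) and its counterpart from the sink,
$$\Lambda\le M_i+M_i'\le H_{k'}+H_k<\Lambda'\big(\varphi^{k'}(\tau)+\varphi^k(\tau)\big)-2\xi=\Lambda .$$
This contradiction shows that $\alpha\ge\tau$. With $y=\Lambda/R$, we conclude that
$$T\ge\frac1\alpha\ge\frac{\Lambda}{R+\xi}=\frac{y^2}{y+2}\ge y-2 .$$
Hence $C(x)\le\Lambda-1\le R(T+2)-1$. ∎

The ratio of the upper bound to $(R-\frac12)T$ is $R/(R-\frac12)+2/T$, which is at most 3.

### 5.3 Growth of the PRA

**Corollary 5.7.** *(a) For fixed $\beta>0$, $\mathrm{PRA}_{\rm std}=\Theta\big((1+\beta)^{n/4}\big)$ as $n\to\infty$.*

*(b) For fixed $n\ge4$, $T_h$ is nondecreasing in $\beta$ and tends to a limit $T_h^\infty$ with $2^{2^k}\le T_h^\infty\le7^{2^k}$, where $k=\lfloor n/4\rfloor-1$. As $\beta\to\infty$, every limit point of $\mathrm{PRA}_{\rm std}/\beta$ lies in $[T_h^\infty,T_h^\infty+2]$.*

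*Proof.* Let $\psi=\varphi^{-1}$. By Lemma 5.1(b), $\tau=\psi^k(a_0)$ for some $a_0\in[1-1/\sqrt2,\,1/2]$.

(a) The upper bound follows from Theorem 4.6. For the lower bound, let $a\le1/2$ and $b=\varphi(a)$. Then
$$1=N(b,1-a)\le \frac bR+1-a+\rho b^2,$$
so $a\le b(1+\beta b)/R$. Hence $1/a\ge R(1/b-\beta)$, that is, $1/a-R\ge R(1/b-R)$.

The numbers $q_j=1/\psi^j(1/2)$ therefore satisfy $q_{j+1}-R\ge R(q_j-R)$. They tend to infinity because $\psi$ is continuous and $\psi(a)<a$ on $(0,1)$. So $T\ge q_k=\Omega(R^k)$, and Proposition 5.3 applies.

(b) The function $N$ is nonincreasing in $\rho$, so $\varphi$ and $T_h$ are nondecreasing in $\beta$. In the limit $\rho=1$ we have $\psi(b)=1-\sqrt{1-b^2}\in[b^2/2,\,b^2]$. Iterating gives $2(a_0/2)^{2^k}\le\tau\le a_0^{2^k}$, and $2\le1/a_0<7/2$. The last assertion follows from Theorem 5.6. ∎

## 6. Conclusion

The linear bound on the price of risk aversion depends on all players sharing one additive cost. If their coefficients differ, or if they all use the standard deviation, the PRA of a single-pair network grows like $(1+\gamma\kappa)^{n/4}$. This settles the growth rate in both settings raised by Nikolova and Stier-Moses.

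Two gaps remain. For identical mean-stdev players, we have not determined the bounded term in $\mathrm{PRA}_{\rm std}/R=T_h+O(1)$. For heterogeneous players, we do not claim equality in Theorem 4.6 when $h$ is odd or when $\beta R^{h/2-1}<1$. For large odd $h$, Proposition 4.2 applied to $h-1$ shows that the bound is within a factor $R$ of the truth.
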